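\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{{\sf e}}
\newcommand{\f}{{\sf f}}
\newcommand{\D}{{\sf D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bI}{\mathbb I}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
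\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opcop}{\mathrm{op,cop}}
\newcommand{\dotimes}{\mathbin{\dot\otimes}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Quantum groups of preregular forms]
{On quantum groups of preregular forms,\\ via Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chirvasitu, Walton, and Wang (2016)
that the universal Hopf algebra preserving a preregular form, or a pair of such
forms, is finitely presented and coacts universally on the associated
$N$-Koszul Artin-Schelter regular algebras. Both theorems are derived from one
matrix identity, a noncommutative Laplace expansion. For a single form, $n^m$
of the original defining relations are not needed.
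\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $\kk$. Antipodes are not assumed to be
bijective, and coactions on graded algebras are assumed to respect the grading.
Manin \cite{Manin} attached to a graded algebra $A$ a Hopf algebra $\cO_A$ that
coacts on $A$ universally. His construction adjoins a new matrix of generators
for each power of the antipode, so it yields an infinite presentation.
Chirvasitu, Walton, and Wang \cite{CWW} found a finite one when $A$ is
$N$-Koszul and {\it Artin-Schelter \textnormal{(}AS\textnormal{)} regular}. The
latter means that $A$ is connected graded of finite global dimension $d$, and
that on either side $\Ext^i_A(\kk,A)$ is one-dimensional for $i=d$ and zero
otherwise. The aim of this note is a simpler proof of their two main theorems,
with the same explicit Hopf algebras.

\medbreak
The first theorem concerns {\it preregular forms} (Definition~\ref{D:prereg}).
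A coaction {\it preserves} a form if the form is a comodule map to some
one-dimensional comodule (Definition~\ref{D:preserve}).

\begin{theorem}[{\cite[Theorem~1.1]{CWW}}; Propositions~\ref{P:He},
\ref{P:Hf}, \ref{P:Hef}]\label{T:1}
Let $V$ have dimension $n$, and let $\e$ and $\f$ be preregular $m$-linear
forms on $V$ and $V^*$.
\begin{enumerate}
\item There is a universal Hopf algebra $\cH(\e)$ right coacting on $V$ and
preserving $\e$, and a universal Hopf algebra $\cH(\f)$ left coacting on $V^*$
and preserving $\f$. As an algebra, each has a finite presentation on $2n^2+2$
generators.
\item There is a universal Hopf algebra $\cH(\e,\f)$ whose right coaction on
$V$ preserves $\e$ and whose induced left coaction on $V^*$ preserves $\f$. As
an algebra, it has a finite presentation on $n^2+4$ generators.
\end{enumerate}
\end{theorem}

The second theorem concerns the superpotential algebras of these forms
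(Definition~\ref{D:alg}).

\begin{theorem}[{\cite[Theorem~1.2]{CWW}}; \S\ref{S:coact} and
\S\ref{S:bal}]\label{T:2}
Let $A=A(\e,N)$ and $A'=A(\f,N)$ be $N$-Koszul AS regular algebras with
associated forms $\e$ and $\f$.
\begin{enumerate}
\item $\cH(\e)$ left coacts universally on $A$, and $\cH(\f)$ right coacts
universally on $A'$. Thus $\cO_A=\cH(\e)$ and $\cO_{A'}=\cH(\f)$.
\item $\cH(\e,\f)$ is the universal Hopf algebra $\cO_{A,A'}$ with a balanced
coaction on $A$ and $A'$.
\end{enumerate}
\end{theorem}

Here ``associated'' includes the condition that $m$ is the degree of the last
term of the Koszul resolution (Definition~\ref{D:assoc}). This is the setting of
\cite[Propositions~2.7 and~2.9]{CWW}. We spell it out because the conclusion
fails for some other preregular forms defining the same algebra
(Example~\ref{E:degree}).

\medbreak
The proof has two ingredients. First, an algebra presented by colinearity
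relations is a Hopf algebra as soon as its generating matrices are invertible
(Lemma~\ref{L:Hopf}). Second, splitting the $m$ arguments of $\e$ into two
groups turns the preservation of $\e$ into the Laplace expansion
\eqref{E:Laplace}. The splittings $(m-1)+1$ and $1+(m-1)$ give the
invertibility needed for Theorem~\ref{T:1}. The splitting $N+(m-N)$ gives the
coactions in Theorem~\ref{T:2}.

In \cite{CWW}, the presentation of $\cH(\e)$ includes a second family of $n^m$
relations, which is used to show that a certain matrix has a right inverse. We
get this inverse from the Laplace expansion instead. So the second family is
never imposed, and need not be checked against the coproduct, the antipode, or
the universal property. We also dispense with the multi-index computations on
cofactor matrices, with the relation-by-relation verification of each antipode,
and with Koszul dual algebras and dual comodules. No result of \cite{CWW} is
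used.

\medbreak
Several ideas below come from earlier work. The quantum group of a bilinear form
is due to Dubois-Violette and Launer \cite{DVL}, and preregular forms to
Dubois-Violette \cite{DV}. Bichon and Dubois-Violette \cite{BDV} gave a finite
presentation when the target comodule is trivial. The scalar one-sided inverses
that we use are the {\it polar forms} of \cite{DV,BDV}. Multiplicative matrices
and quantum Cramer-Lagrange identities appear in \cite{Manin}.
Lemma~\ref{L:Hopf} is a matrix form of a familiar Tannakian principle, and we
claim no novelty for it. Farinati proves its bialgebra half in
\cite[Theorem~1.1]{F1}, and its antipode half for localized FRT bialgebras in
\cite[\S2.1]{F2}. The formula in Lemma~\ref{L:Laplace}(c) is that of
\cite[Lemma~5.6]{CWW}, and the intersection argument in
Proposition~\ref{P:coact} is taken from \cite[Theorem~4.10]{CWW}.

Among other treatments, \cite{H+} extends the presentation and computations of
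\cite{CWW} to cogroupoids. For $N=2$, Raedschelders and Van den Bergh
\cite{RVdB} describe $\cO_A$ by Tannaka-Krein reconstruction, and Buzaglo and
Rogalski \cite{BR} give a presentation for one-parameter skew polynomial rings.

\section{Notation, preregular forms, and $N$-Koszulity}

\begin{notation}\label{N:not}
Fix integers $m\ge N\ge 2$ and $n\geq 1$.
\begin{itemize}
\item $v_1,\dots,v_n$ is a basis of $V$, and $\theta_1,\dots,\theta_n$ is the
dual basis of $V^*$.
\item $I,J$ are multi-indices, and $IJ$ is their concatenation.
\item $\e\in(V^*)^{\otimes m}$ is identified with the row $(\e_I)$ of its
coordinates, and $\f\in V^{\otimes m}$ with the column $(\f_I)$.
\item $\bE_p$ and $\bF_p$ are the $n^p\times n^{m-p}$ matrices with $(I,J)$
entries $\e_{IJ}$ and $\f_{IJ}$.
\item For square matrices $\bX=(x_{ik})$, $\bY=(y_{j\ell})$ over an algebra,
the Kronecker product $\bX\boxtimes\bY$ has $(ij,k\ell)$ entry
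$x_{ik}y_{j\ell}$. It equals $(\bX\boxtimes\bI)(\bI\boxtimes\bY)$, so it is
invertible if $\bX$ and $\bY$ are.
\item $\bX^{[p]}$ is the $p$-th Kronecker power of $\bX$, with
$\bX^{[0]}=(1)$.
\item A matrix is {\it scalar} if its entries lie in $\kk$. The rule
$(\bX\bY)^T=\bY^T\bX^T$ holds when one factor is scalar. Elements of the
algebra multiply matrices entrywise.
\end{itemize}
\end{notation}

\begin{definition}[preregular form]\label{D:prereg}
The form $\e$ is {\it preregular} if $\e(z,-,\dots,-)=0$ forces $z=0$, and if
some $\bP\in GL(V)$ satisfies
$\e(z_1,\dots,z_m)=\e(\bP z_m,z_1,\dots,z_{m-1})$ for all $z_i\in V$. In matrix
terms, the two conditions read
\begin{equation}\label{E:prereg}
\rank\bE_1=n,\qquad \bE_{m-1}=\bE_1^T\,\bP .
\end{equation}
\end{definition}

From now on $\e$ and $\f$ are preregular. The next two definitions and the lemma
are stated for $\e$; they apply to $\f$ with $V$ and $V^*$ exchanged.

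\begin{definition}[$A(\e,N)$, $W_\ell$]\label{D:alg}
Let $R\subseteq (V^*)^{\otimes N}$ be spanned by the $N$-linear forms obtained
by fixing the first $m-N$ arguments of $\e$. The {\it superpotential algebra} of
$\e$ is $A(\e,N)=TV^*/(R)$. Put $W_0=\kk$, $W_1=V^*$, and
\[
W_\ell=\bigcap_{i+N+j=\ell}(V^*)^{\otimes i}\otimes R\otimes(V^*)^{\otimes j}
\qquad(\ell\ge N).
\]
\end{definition}

By cyclicity, fixing the first $i$ and the last $j$ arguments of $\e$ gives the
same span $R$ whenever $i+j=m-N$. In particular,
\begin{equation}\label{E:R}
\e\in W_m,\qquad\text{and $R$ is the row space of $\bE_N^T$.}
\end{equation}

\begin{definition}[$N$-Koszul, associated form]\label{D:assoc}
Put $\nu(2i)=iN$ and $\nu(2i+1)=iN+1$. The algebra $A=A(\e,N)$ is
{\it $N$-Koszul} \cite{Berger} if the complex
\[
\cdots\to A\otimes W_{\nu(2)}\to A\otimes W_{\nu(1)}\to A\to\kk\to0
\]
is exact, where each differential multiplies the leading $1$ or $N-1$ tensor
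factors into $A$. If $A$ is also AS regular of dimension $d$, we call $\e$ its
{\it associated form} when $m=\nu(d)$.
\end{definition}

Every $N$-Koszul AS regular algebra of dimension at least $2$ has an associated
form \cite[Theorem~11]{DV}, although our proofs do not rely on this.

\begin{lemma}\label{L:top}
If $\e$ is the associated form of an $N$-Koszul AS regular algebra $A$, then
$W_m=\kk\e$.
\end{lemma}

\begin{proof}
The differentials above have entries of positive degree. So the resolution is
minimal, and it ends with $A\otimes W_m$ in homological degree $d$. Applying
$\Hom_A(-,A)$ presents $\Ext^d_A(\kk,A)$ as the quotient of $W_m^*\otimes A$ by
a subspace of $W_m^*\otimes A_{>0}$. Hence
$\dim W_m\le\dim\Ext^d_A(\kk,A)=1$, while $0\ne\e\in W_m$.
\end{proof}

\section{Preliminary results on multiplicative matrices}

Write $\bX\dotimes\bY$ for the matrix with entries
$\sum_k x_{ik}\otimes y_{kj}$. A square matrix $\bX$ over a bialgebra $K$ is
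{\it multiplicative} if $\Delta(\bX)=\bX\dotimes\bX$ and
$\varepsilon(\bX)=\bI$; in size one, this means grouplike. Kronecker products of
multiplicative matrices are multiplicative. If $K$ is a Hopf algebra and $\bX$
is multiplicative, then $S(\bX)=\bX^{-1}$, and $S(\bX)^T$ is multiplicative.

A multiplicative $n\times n$ matrix $\bX$ is the same as a right coaction
$v_j\mapsto\sum_i v_i\otimes x_{ij}$ on $V$. It is also the same as a left
coaction $\theta_i\mapsto\sum_j x_{ij}\otimes\theta_j$ on $V^*$, which we call
the {\it induced} one.

\begin{definition}[preserving a form]\label{D:preserve}
A multiplicative $n\times n$ matrix $\bX$ over a Hopf algebra
{\it preserves $\e$} (resp., {\it preserves $\f$}) if, for some grouplike $g$,
\[
\e\,\bX^{[m]}=g\,\e\qquad(\text{resp., }\ \bX^{[m]}\,\f=g\,\f).
\]
\end{definition}

The first equation says that $\e$ is a right comodule map from $V^{\otimes m}$
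to the one-dimensional comodule given by $g$. Equivalently, $\kk\e$ is a left
subcomodule of $(V^*)^{\otimes m}$. The second equation says the same of $\f$
with the sides exchanged.

\begin{lemma}\label{L:Hopf}
Let $H$ be the algebra generated by the entries of square matrices
$\bX_1,\dots,\bX_r$, subject to relations of the form $\Phi\bY=\bY'\Phi$. Here
$\Phi$ is a scalar matrix, and $\bY,\bY'$ are possibly empty Kronecker products
of the $\bX_i$. If every $\bX_i$ is invertible over $H$, then $H$ is a Hopf
algebra in which every $\bX_i$ is multiplicative.
\end{lemma}

\begin{proof}
Make the free algebra $F$ on the entries into a bialgebra by declaring the
$\bX_i$ multiplicative, and let $\pi\colon F\to H$ be the projection. For a
relator $\bZ=\Phi\bY-\bY'\Phi$ we have
\[
\Delta(\bZ)=\bZ\dotimes\bY+\bY'\dotimes\bZ,\qquad\varepsilon(\bZ)=0,
\]
so $H$ is a quotient bialgebra. Let $S\colon F\to H$ be the algebra
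anti-homomorphism with $S(\bX_i)=\pi(\bX_i)^{-1}$. The identities
\[
\textstyle\sum S(t_{(1)})\,\pi(t_{(2)})=\varepsilon(t)1
=\sum\pi(t_{(1)})\,S(t_{(2)})
\]
hold on generators and pass to products, so they hold for all $t\in F$. On the
entries of a Kronecker product $\bY$ of the $\bX_i$, they say that
$S(\bY)=\pi(\bY)^{-1}$. Therefore
\[
S(\bZ)=\Phi\,\pi(\bY)^{-1}-\pi(\bY')^{-1}\Phi
=-\pi(\bY')^{-1}\,\pi(\bZ)\,\pi(\bY)^{-1}=0,
\]
and $S$ descends to an antipode of $H$.
\end{proof}

The key lemma involves no coalgebra structure.

\begin{lemma}[Laplace expansion]\label{L:Laplace}
Let $\bX$ be an $n\times n$ matrix over an algebra, and suppose that
$\e\,\bX^{[m]}=g\,\e$ for a unit $g$.
\begin{enumerate}
\item $\bX$ has a left inverse.
\item If $\bX$ is invertible and $p+q=m$, then
$\bE_p^T\,\bX^{[p]}=g\,\big((\bX^{[q]})^{-1}\big)^T\,\bE_p^T$.
\item If $\bX$ is invertible, then so is $(\bX^{-1})^T$, with inverse
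$g^{-1}\,\bP^T\bX^T\bP^{-T}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each multi-index after its first $p$ letters. The hypothesis becomes
\begin{equation}\label{E:Laplace}
(\bX^{[p]})^T\,\bE_p\,\bX^{[q]}=g\,\bE_p\qquad(p+q=m).
\end{equation}

(a) Take $p=m-1$, so that $\bX^{[q]}=\bX$. By \eqref{E:prereg}, $\bE_{m-1}$ has
rank $n$, and so has a scalar left inverse. Multiply \eqref{E:Laplace} on the
left by this inverse and by $g^{-1}$.

(b) Multiply \eqref{E:Laplace} on the right by $(\bX^{[q]})^{-1}$ and
transpose.

(c) Put $\bC=g\,\bP^{-T}(\bX^{-1})^T\bP^T$. Since $\bE_{m-1}^T=\bP^T\bE_1$,
part (b) with $p=m-1$ reads
\[
\bE_1\,\bX^{[m-1]}=\bC\,\bE_1 .
\]
Choose a scalar $\bL$ with $\bE_1\bL=\bI$. Then $\bE_1(\bX^{[m-1]})^{-1}\bL$ is
a right inverse of $\bC$. Next, substituting the last display into
\eqref{E:Laplace} with $p=1$ gives $\bX^T\bC\,\bE_1=g\,\bE_1$. Multiplying on
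the right by $\bL$ shows that $g^{-1}\bX^T$ is a left inverse of $\bC$. So
$\bC^{-1}=g^{-1}\bX^T$, and the claim follows from
$(\bX^{-1})^T=g^{-1}\bP^T\bC\,\bP^{-T}$.
\end{proof}

\begin{remark}[left-right symmetry]\label{R:sym}
Put $\bar\f(z_1,\dots,z_m)=\f(z_m,\dots,z_1)$. This form is preregular, with the
inverse twist. For any algebra $K$, transposition is an anti-isomorphism
$M_n(K)\to M_n(K^{\op})$, and
\[
\bX^{[m]}\,\f=g\,\f\ \text{ over }K
\iff
\bar\f\,(\bX^T)^{[m]}=g\,\bar\f\ \text{ over }K^{\op},
\]
where $\bar\f$ is written as a row. If $K$ is a Hopf algebra, then so is
$K^{\opcop}$, with the same antipode. A matrix $\bX$ is multiplicative over $K$
exactly when $\bX^T$ is multiplicative over $K^{\opcop}$.
\end{remark}

\section{The quantum groups $\cH(\e)$ and $\cH(\f)$ of a single form}

\subsection{Presentation of $\cH(\e)$}

\begin{definition}[$\cH(\e)$]\label{D:He}
The algebra $\cH(\e)$ is generated by $\D_\e^{\pm1}$ and the entries of two
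$n\times n$ matrices $\bA=(a_{ij})$, $\bB=(b_{ij})$, with relations
\[
\e\,\bA^{[m]}=\D_\e\,\e,\qquad \bA\bB=\bI,\qquad
\D_\e\D_\e^{-1}=\D_\e^{-1}\D_\e=1 .
\]
\end{definition}

\begin{proposition}\label{P:He}
\
\begin{enumerate}
\item $\cH(\e)$ is a Hopf algebra with $\bA$, $\bB^T$, $\D_\e^{\pm1}$
multiplicative, and
\[
S(\bA)=\bB,\qquad S(\bB)=\D_\e^{-1}\bP^{-1}\bA\,\bP\,\D_\e .
\]
\item The matrix $\bA$ preserves $\e$. If a multiplicative matrix $\bX$ over a
Hopf algebra $K$ preserves $\e$, then exactly one Hopf algebra map
$\cH(\e)\to K$ sends $\bA$ to $\bX$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\bA$, $\bB^T$, $(\D_\e)$, $(\D_\e^{-1})$ as generating matrices. The
relations then have the form required by Lemma~\ref{L:Hopf}, because
$\bA\bB=\bI$ reads $(\bA\boxtimes\bB^T)\delta=\delta$ for the column
$\delta=(\delta_{ij})$ of length $n^2$. By Lemma~\ref{L:Laplace}(a), $\bA$ has a
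left inverse, so it is invertible with inverse $\bB$. By
Lemma~\ref{L:Laplace}(c), $\bB^T$ is invertible. Thus Lemma~\ref{L:Hopf}
applies, and the formulas follow from $S(\bA)=\bA^{-1}$ and
$S(\bB^T)=(\bB^T)^{-1}$.

(b) The first claim is the first relation. Let $\e\,\bX^{[m]}=g\,\e$. The
relations force an algebra map with $\bA\mapsto\bX$ to satisfy
$\bB\mapsto\bX^{-1}$ and $\D_\e^{\pm1}\mapsto g^{\pm1}$, and these assignments
do respect the relations. The resulting map sends each generating matrix to a
multiplicative one. So it is a map of bialgebras, hence of Hopf algebras.
\end{proof}

\subsection{Presentation of $\cH(\f)$}

\begin{definition}[$\cH(\f)$]\label{D:Hf}
The algebra $\cH(\f)$ is generated by $\D_\f^{\pm1}$ and the entries of two
$n\times n$ matrices $\bA,\bB$, with relations
\[
\bA^{[m]}\,\f=\D_\f^{-1}\,\f,\qquad \bB\bA=\bI,\qquad
\D_\f\D_\f^{-1}=\D_\f^{-1}\D_\f=1 .
\]
\end{definition}

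\begin{proposition}\label{P:Hf}
$\cH(\f)$ is a Hopf algebra with $\bA$, $\bB^T$, $\D_\f^{\pm1}$ multiplicative
and $S(\bA)=\bB$. Proposition~\textnormal{\ref{P:He}(b)} holds with $\f$ in
place of $\e$.
\end{proposition}

\begin{proof}
By Remark~\ref{R:sym}, the elements $\bA^T$, $\bB^T$, $\D_\f^{\mp1}$ present
$\cH(\f)^{\op}$ as the algebra of Definition~\ref{D:He} for the form $\bar\f$.
Apply Proposition~\ref{P:He} to that algebra and to $K^{\opcop}$.
\end{proof}

This proves Theorem~\ref{T:1}(a).

\begin{remark}
Applying $S$ to the first relation of Definition~\ref{D:He} gives
\[
\textstyle\sum_{i_1,\dots,i_m}\e_{i_1\cdots i_m}\,b_{i_mj_m}\cdots b_{i_1j_1}
=\e_{j_1\cdots j_m}\D_\e^{-1}.
\]
These are the $n^m$ additional relations in \cite[Definition~5.1]{CWW}. The
additional relations in \cite[Definition~5.17]{CWW} arise in the same way from
Definition~\ref{D:Hf}. So our Hopf algebras are those of \cite{CWW}, on the same
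generators.
\end{remark}

\subsection{Coactions on $A(\e,N)$ and $A(\f,N)$}\label{S:coact}

\begin{proposition}\label{P:coact}
Let $\bX$ be a multiplicative $n\times n$ matrix over a Hopf algebra $K$.
\begin{enumerate}
\item Suppose that $W_m=\kk\e$. The left coaction of $\bX$ on $V^*$ extends to
the algebra $A(\e,N)$ if and only if $\bX$ preserves $\e$.
\item Under the same hypothesis on $\f$, the right coaction of $\bX$ on $V$
extends to the algebra $A(\f,N)$ if and only if $\bX$ preserves $\f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The coaction extends to $TV^*$, where it sends a row
$w\in(V^*)^{\otimes p}$ to $w\,\bX^{[p]}\in K\otimes(V^*)^{\otimes p}$. It
descends to $A(\e,N)$ exactly when $R$ is a subcomodule.

If $R$ is a subcomodule, then so is the intersection $W_m=\kk\e$; that is, $\bX$
preserves $\e$. Conversely, suppose that $\bX$ preserves $\e$. As $\bX$ is
invertible, Lemma~\ref{L:Laplace}(b) shows that each row of $\bE_N^T\bX^{[N]}$
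is a combination of rows of $\bE_N^T$ with coefficients in $K$. By \eqref{E:R},
this says that $R$ is a subcomodule.

(b) Reversing the tensor factors carries the spaces $R$ and $W_m$ of $\f$ to
those of $\bar\f$, by the sentence preceding \eqref{E:R}. So a right
$K$-coaction on $A(\f,N)$ is a left $K^{\opcop}$-coaction on
$A(\f,N)^{\op}=A(\bar\f,N)$, with the transposed matrix. Now use (a) and
Remark~\ref{R:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{T:2}(a)}]
A coaction on $A$ is determined by its matrix in degree one. By
Lemma~\ref{L:top} and Proposition~\ref{P:coact}, the matrices of left
$K$-coactions on $A$ are precisely the multiplicative matrices that preserve
$\e$. By Proposition~\ref{P:He}(b), $\bA$ is the universal such matrix. For
$A'$, use Proposition~\ref{P:Hf}.
\end{proof}

\section{The quantum group $\cH(\e,\f)$ of a pair of forms}

\subsection{Presentation of $\cH(\e,\f)$}

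\begin{definition}[$\cH(\e,\f)$; {\cite[Definition~6.1]{CWW}}]
The algebra $\cH(\e,\f)$ is generated by $\D_\e^{\pm1}$, $\D_\f^{\pm1}$ and the
entries of an $n\times n$ matrix $\bU$, with relations
\begin{gather*}
\e\,\bU^{[m]}=\D_\e\,\e,\qquad \bU^{[m]}\,\f=\D_\f^{-1}\,\f,\\
\D_\e\D_\e^{-1}=\D_\e^{-1}\D_\e=\D_\f\D_\f^{-1}=\D_\f^{-1}\D_\f=1 .
\end{gather*}
\end{definition}

\begin{proposition}\label{P:Hef}
$\cH(\e,\f)$ is a Hopf algebra with $\bU$, $\D_\e^{\pm1}$, $\D_\f^{\pm1}$
multiplicative, and $\bU$ preserves $\e$ and $\f$. If a multiplicative matrix
$\bX$ over a Hopf algebra $K$ preserves $\e$ and $\f$, then exactly one Hopf
algebra map $\cH(\e,\f)\to K$ sends $\bU$ to $\bX$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Laplace}(a), $\bU$ has a left inverse. The second relation reads
$\bU\,\bF_1(\bU^{[m-1]})^T=\D_\f^{-1}\bF_1$, and $\bF_1$ has a scalar right
inverse, so $\bU$ also has a right inverse. Thus Lemma~\ref{L:Hopf} applies.

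If $\e\,\bX^{[m]}=g\,\e$ and $\bX^{[m]}\f=h\,\f$, then the only algebra map with
$\bU\mapsto\bX$ is given by $\D_\e^{\pm1}\mapsto g^{\pm1}$ and
$\D_\f^{\pm1}\mapsto h^{\mp1}$. It sends the generating matrices to
multiplicative ones, so it is a Hopf algebra map.
\end{proof}

This proves Theorem~\ref{T:1}(b).

\subsection{Balanced coactions}\label{S:bal}

A left coaction on $A(\e,N)$ and a right coaction on $A(\f,N)$ of the same Hopf
algebra are {\it balanced} if they have the same matrix in degree one
\cite[Definition~6.15]{CWW}.

\begin{proof}[Proof of Theorem~\textnormal{\ref{T:2}(b)}]
By Lemma~\ref{L:top} and Proposition~\ref{P:coact}, a balanced coaction amounts
to a multiplicative matrix that preserves both $\e$ and $\f$. By
Proposition~\ref{P:Hef}, $\bU$ is the universal such matrix.
\end{proof}

\section{An example on the degree of the form}

Koszulity and regularity entered the proof of Theorem~\ref{T:2} only through the
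equality $W_m=\kk\e$ and its analogue for $\f$. The theorem therefore holds for
all superpotential algebras of preregular forms that satisfy these equalities.
We close by showing that the condition $m=\nu(d)$ of Definition~\ref{D:assoc}
cannot be omitted.

\begin{example}\label{E:degree}
Let $\operatorname{char}\kk\ne2$, $n=6$, $m=4$, and $N=2$. Put
$\omega_i=\theta_{2i-1}\wedge\theta_{2i}$, and consider the alternating form
\[
\e=\omega_1\wedge\omega_2+\omega_1\wedge\omega_3+\omega_2\wedge\omega_3 ,
\]
which is cyclic with $\bP=-\bI$. Fixing its first two arguments at basis vectors
yields the three sums $\omega_i+\omega_j$ with $i<j$. Up to sign, it also yields
the twelve forms $\theta_k\wedge\theta_\ell$ with $k<\ell$ other than the
$\omega_i$. Hence $R=\Lambda^2V^*$. A vector $z$ with $\e(z,-,-,-)=0$ lies in
the radical of every form in $R$, so $z=0$. Thus $\e$ is preregular, and
$A(\e,2)=\kk[\theta_1,\dots,\theta_6]$ is Koszul AS regular with
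$\nu(d)=6\neq m$.

The Hopf algebra $\kk[t^{\pm1}]$ coacts on this polynomial ring through the
matrix $\operatorname{diag}(t,1,\dots,1)$. That matrix multiplies the first two
terms of $\e$ by $t$ and fixes the third, so it does not preserve $\e$. The
coaction of $\cH(\e)$ on $A(\e,2)$ is therefore not universal.
\end{example}

\end{document}
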